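\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bMM}{\overline{\mathcal{M}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bNN}{\overline{\mathcal{N}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bF}{\overline{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{A short proof of the formula for the weight two Euler characteristic of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Payne and Willwacher for the $\bbS_n$-equivariant Euler characteristic of $\gr_2H_c^\bullet(\MM_{g,n})$, for all $g$ and $n$. It starts from the second cohomology of $\bMM_{g,n}$, and replaces graph complexes and operads by one formal integration by parts.
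\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what is known about the size of the cohomology of $\MM_{g,n}$ comes from Euler characteristics. The ordinary Euler characteristic was studied by Harer and Zagier \cite{HZ}, and its $\bbS_n$-equivariant refinement was found by Gorsky \cite{Gorsky}. The weight filtration on compactly supported cohomology refines these invariants further. Chan, Faber, Galatius and Payne determined the weight zero part \cite{CFGP}, the weight one part is zero, and Payne and Willwacher found a closed formula in weight two \cite{PW}.

The proof in \cite{PW} depends on a graph complex that computes the weight two cohomology itself, and on results from the theory of operads. The purpose of this note is to derive the formula directly from the classical description of $H^2(\bMM_{g,n})$.

\subsection{Statement of main result}
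For a finite dimensional graded representation $W$ of $\bbS_n$, let $\chi^\bbS(W)$ be the alternating sum of the Frobenius characteristics of its graded pieces. It is a polynomial in the power sums $p_1,p_2,\dots$. Writing $\gr_i$ for the graded pieces of the weight filtration, set
\[
\chi_i^\bbS(X):=\chi^\bbS(\gr_iH_c^\bullet(X)),
\qquad
\omega_2:=\sum_{2g+n\geq3}\chi_2^\bbS(\MM_{g,n})\,\hbar^g\ \in\ \Q[[\hbar,p_1,p_2,\dots]].
\]
Let $\mu$ be the M\"obius function and $B_j$ the Bernoulli numbers, with $B_1=-\frac12$. Following \cite{PW}, put
\[
P_\ell:=1+p_\ell,\qquad
Z_\ell:=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)\frac{P_d}{\hbar^d},\qquad
\psi_0(-z):=-\sum_{j\geq1}\frac{B_j}{j\,z^j},\qquad
\psi_1(-z):=-\sum_{j\geq0}\frac{B_j}{z^{j+1}}.
\]
The polynomial $\ell\hbar^\ell Z_\ell$ has constant term $1$. Hence $1/Z_\ell$ is a power series divisible by $\hbar^\ell$, and we may form
\[
\Psi_\ell:=\log(\ell\hbar^\ell Z_\ell)+\psi_0(-Z_\ell).
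\]

\begin{thm}[Payne--Willwacher {\cite[Theorem 1.1]{PW}}]\label{thm:main}
We have
\begin{align*}
\omega_2={}&\frac{(\hbar-1)P_1}{2}\Bigg[\bigg(-\frac{\hbar}{P_1}+\sum_{\ell\geq1}\frac{\mu(\ell)}{\ell}\Psi_\ell\bigg)^2
+\sum_{\ell\geq1}\frac{\mu(\ell)}{\ell}\Psi_{2\ell}
+\sum_{\ell\geq1}\Big(\frac{\mu(\ell)}{\ell}\Big)^2\psi_1(-Z_\ell)-\frac{\hbar^2}{P_1^2}\Bigg]\\
&-\hbar+(\hbar^2-1)P_1+\frac12\big(P_1^2+P_2\big).
\end{align*}
\end{thm}

The proof has three steps. Stratifying stable curves by their number of nodes shows that $\omega_2=\hbar\av{\bF_2}$, where $\bF_2$ is the generating function of $H^2(\bMM_{g,n})$ and $\av{-}$ is a linear operator that behaves like an average (Corollary~\ref{cor:average}). Counting generators and relations gives $\bF_2$ in closed form (Proposition~\ref{prop:H2}). Integration by parts then evaluates the average (Proposition~\ref{prop:parts}).

\subsection{Relations to the original proof and to the weight zero Euler characteristic}
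Payne and Willwacher begin with the main theorem of their paper \cite{PWcoh}, which identifies $\gr_2H_c^\bullet(\MM_{g,n})$ with the cohomology of a graph complex $X_{g,n}$ through a zig-zag of quasi-isomorphisms. They find the Euler characteristic of a larger complex, using the cohomology of Kontsevich's operad of graphs \cite{Kontsevich,LV}, the characters of the Lie, Poisson and Batalin--Vilkovisky operads, and a gamma function identity. A sequence of corrections leads back to $X_{g,n}$. The later formulas in weight $11$ and Hodge type $(15,0)$ rest on the same calculation \cite{PW11,CLPW2}.

None of these ingredients is needed here. Apart from general facts about weights and symmetric functions, we quote only the description of $H^1(\bMM_{g,n})$ and $H^2(\bMM_{g,n})$ due to Arbarello--Cornalba and Keel, which is also the starting point of \cite{PWcoh}. Unlike \cite{PWcoh}, our argument does not describe the individual cohomology groups.

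Several of the ideas we use have appeared before. Proposition~\ref{prop:GK} is the formula of Getzler and Kapranov \cite{GK}, whose short proof we include. Using it to pass from $\bMM_{g,n}$ to $\MM_{g,n}$ lies at the origin of the weight zero formula \cite{CFGP}, and is the method of \cite{BCPS} for individual pairs $(g,n)$. Similarly, the weight $13$ computation in \cite[\S5]{CLPW} works directly with the Getzler--Kapranov graph complex. The closest precedent for \S\ref{sec:euler} is Borinsky's treatment of weight zero for $n=0$ \cite{Borinsky}. Inspired by \cite[\S9]{GK}, he writes the generating function as an integral, changes variables, and applies Stirling's expansion. We use instead an algebraic identity of Schwinger--Dyson type, which allows marked points and the insertion of $\bF_2$. Finally, the interpolation from integer exponents in Lemma~\ref{lem:moments} is borrowed from Turchin and Songhafouo Tsopm\'en\'e \cite{Turchin,STT}; it also appears in \cite[\S4.1]{PW}.

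\section{Preliminaries}

\subsection{Notation and conventions}
All cohomology has rational coefficients. Give $\hbar$ degree $2$ and $p_n$ degree $n$. Let $R$ be the ring of series $\sum_{d\geq d_0}f_d$, where $d_0\in\mathbb Z$ and each $f_d\in\Q[\hbar^{\pm1},p_1,p_2,\dots]$ is homogeneous of degree $d$. It contains $\Q[[\hbar,p_1,p_2,\dots]]$. The \emph{order} of a series is the least $d$ with $f_d\neq0$, and an infinite sum converges if the orders of its terms tend to infinity. To record weights we also allow coefficients in $\Q[t]$, with $t$ of degree $0$.

Let $h_n$ be the complete symmetric function, with $h_n=0$ for $n<0$; thus $h_2=\frac12(p_1^2+p_2)$. The plethysm $p_k\circ f$ is obtained from $f$ by substituting $p_n\mapsto p_{kn}$, $\hbar\mapsto\hbar^k$ and $t\mapsto t^k$, and $u\mapsto u\circ f$ is a ring homomorphism on $\Q[p_1,p_2,\dots]$. For $f$ of positive order,
\[
\Exp(f):=\sum_{m\geq0}h_m\circ f=\exp\Big(\sum_{k\geq1}\frac{p_k\circ f}{k}\Big).
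\]
We write $D_n:=n\,\partial/\partial p_n$, and $u^\perp$ for the operator obtained from $u$ by replacing each $p_n$ with $D_n$.

\subsection{Equivariant Euler characteristics}\label{sec:standard}
We use the following standard facts; see \cite[Chapter I]{Macdonald} and \cite[\S\S7--8]{GK} for the first two, and \cite{PS} for the third.
\begin{enumerate}
\item[(a)] If $f$ is the generating function of a sequence of graded $\bbS_n$-representations, then $h_m\circ f$ is that of its $m$th symmetric power, formed with the induction product and the Koszul sign rule. The variables $\hbar$ and $t$ may record additional gradings. In particular, $h_k\circ h_2=\chi^\bbS\big(\Ind_{\bbS_2\wr\bbS_k}^{\bbS_{2k}}\Q\big)$.
\item[(b)] If $W$ is a representation of $\bbS_{n+r}$ and $K\subset\bbS_r$ is a subgroup, then the $\bbS_n$-representation $W^K$ satisfies $\chi^\bbS(W^K)=\chi^\bbS(\Ind_K^{\bbS_r}\Q)^\perp\,\chi^\bbS(W)$.
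\item[(c)] For separated Deligne--Mumford stacks $X$ of finite type with an $\bbS_n$-action, $\chi^t(X):=\sum_i t^i\chi_i^\bbS(X)$ is additive over invariant stratifications. The K\"unneth isomorphism respects weights, as does the isomorphism $H_c^\bullet([X/K])=H_c^\bullet(X)^K$ for a finite group $K$. If $X$ is smooth and proper, then $H^i(X)$ is pure of weight $i$.
\end{enumerate}

\subsection{A change of variables}
For $k,\ell\geq1$, define
\[
x_k:=p_k+\hbar^k,\qquad
\xi_\ell:=\sum_{k\geq1}\frac{x_{k\ell}}{k},\qquad
y_\ell:=\hbar^{-\ell}e^{\xi_\ell}=p_\ell\circ y_1 .
\]
Then $\xi_\ell$ has order $\ell$, and
\begin{equation}\label{equ:y1}
\hbar y_1=\Exp(p_1+\hbar)=\sum_{g,n\geq0}\hbar^gh_n .
\end{equation}
M\"obius inversion and differentiation give, respectively,
\begin{equation}\label{equ:xy}
x_k=\sum_{\ell\geq1}\frac{\mu(\ell)}{\ell}\,\xi_{k\ell},
\qquad\qquad
D_ny_\ell=\begin{cases}\ell y_\ell&\text{if }\ell\mid n,\\0&\text{otherwise.}\end{cases}
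\end{equation}

\section{Generating functions associated to moduli spaces of stable curves}

\subsection{Smooth and stable curves}
Consider the series
\[
F=\sum_it^iF_i:=\sum_{2g+n\geq3}\hbar^{g-1}\chi^t(\MM_{g,n}),
\qquad
\bF=\sum_it^i\bF_i:=\sum_{2g+n\geq3}\hbar^{g-1}\chi^t(\bMM_{g,n}).
\]
The terms indexed by $(g,n)$ have degree $2g-2+n>0$, and $\omega_2=\hbar F_2$. The operator
\[
\Delta:=\sum_{n\geq1}\frac{\hbar^n}{2n}\big(D_n^2+D_{2n}\big)
\]
preserves degrees, and each element of $\Q[\hbar^{\pm1},p_1,p_2,\dots]$ is killed by some power of it. So $e^{\Delta}$ and $e^{-\Delta}$ act on $R$, one degree at a time, and are mutually inverse.

\begin{prop}[Getzler--Kapranov {\cite[Theorem 8.13]{GK}}]\label{prop:GK}
We have $\Exp(\bF)=e^\Delta\Exp(F)$.
\end{prop}

\begin{proof}
Let $\bNN_{e,n}$ be the stack of stable $n$-marked curves $C$, possibly disconnected or empty, with $\chi(\mathcal O_C)=-e$. Let $\NN_{e,n}$ be the open substack of smooth curves. Such a curve is an unordered collection of at most $2e+n$ connected ones, so (a) and (c) give
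\[
\Exp(\bF)=\sum_{e,n}\hbar^e\chi^t(\bNN_{e,n}),\qquad
\Exp(F)=\sum_{e,n}\hbar^e\chi^t(\NN_{e,n}).
\]
Normalization identifies the locus of curves in $\bNN_{e,n}$ having exactly $k$ nodes with $[\NN_{e-k,n+2k}/(\bbS_2\wr\bbS_k)]$. Hence, by (a), (b) and (c),
\[
\Exp(\bF)=\sum_{k\geq0}\hbar^k(h_k\circ h_2)^\perp\Exp(F)=\Exp(\hbar h_2)^\perp\Exp(F)=e^\Delta\Exp(F).\qedhere
\]
\end{proof}

\subsection{The cohomology of $\bMM_{g,n}$ in degrees at most two}
Each $\bMM_{g,n}$ is connected. Removing from \eqref{equ:y1} the four unstable pairs $(g,n)=(1,0),(0,0),(0,1),(0,2)$ therefore gives
\begin{equation}\label{equ:F0}
\bF_0=y_1-1-\hbar^{-1}(1+p_1+h_2).
\end{equation}
Let $\LL_i$ be the cotangent line bundle at the $i$th marked point. In genus zero, let $\delta_A$ be the class of the boundary divisor that separates the markings in $A$ from the others.

\begin{thm}[Arbarello--Cornalba {\cite[Theorems 2.1 and 2.2]{AC}}, Keel \cite{Keel}]\label{thm:AC}
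Let $2g+n\geq3$. Then $H^1(\bMM_{g,n})=0$, and $H^2(\bMM_{g,n})$ is spanned by $\kappa_1$, the classes $c_1(\LL_i)$, and the classes of the irreducible boundary divisors.
\begin{itemize}
\item For $g\geq3$, these classes form a basis.
\item For $g=2$, the classes $c_1(\LL_i)$ and the boundary classes form a basis.
\item For $g=1$, the boundary classes form a basis.
\item For $g=0$, the boundary classes span, the dimension is $2^{n-1}-1-\binom n2$, and for distinct $i,j,k$,
\begin{equation}\label{equ:genus0}
c_1(\LL_i)=\sum_{i\in A,\ \ j,k\notin A,\ \ |A|\geq2}\delta_A .
\end{equation}
\end{itemize}
\end{thm}

\begin{prop}\label{prop:H2}
Let $Q:=\frac12(x_1^2+x_2)=h_2+\hbar p_1+\hbar^2$. Then
\[
\hbar\bF_2=(\hbar-1)\hbar y_1Q+\frac{\hbar^2}{2}\big(y_1^2+y_2\big)+(\hbar^2+\hbar-1)\hbar y_1-\hbar .
\]
\end{prop}

\begin{proof}
For any $g,n\geq0$, a \emph{splitting} is an unordered pair $\{(a,A),(g-a,A^c)\}$ with $0\leq a\leq g$ and $A\subset\{1,\dots,n\}$. No stability condition is imposed, and the two members may coincide. Let $S_{g,n}$ be the permutation representation on the splittings. By (a) and \eqref{equ:y1},
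\[
\sum_{g,n\geq0}\hbar^g\chi^\bbS(S_{g,n})=h_2\circ(\hbar y_1)=\frac{\hbar^2}{2}\big(y_1^2+y_2\big).
\]

Suppose $2g+n\geq3$. Send the splitting containing $(0,\emptyset)$ to $\kappa_1$, the splitting containing $(0,\{i\})$ to $-c_1(\LL_i)$ (a customary convention), and every other splitting to the boundary class that it describes. This lists each generator in Theorem~\ref{thm:AC} once, except for the class of the divisor of irreducible nodal curves, which exists for $g\geq1$. We claim that
\begin{equation}\label{equ:H2}
\chi^\bbS\big(H^2(\bMM_{g,n})\big)=\chi^\bbS(S_{g,n})+\mathbf 1_{g\geq1}\,h_n-\mathbf 1_{g\leq2}\,h_n-\mathbf 1_{g=1}\,p_1h_{n-1}-\mathbf 1_{g=0}\,h_2h_{n-2},
\end{equation}
where $\mathbf 1$ is the indicator of the stated condition. For $g\geq1$ this is read off from the bases in Theorem~\ref{thm:AC}, which are permuted by $\bbS_n$: omitting $\kappa_1$ subtracts $h_n$, and omitting all $c_1(\LL_i)$ subtracts $p_1h_{n-1}$.

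For $g=0$ we again omit $\kappa_1$. The span of the other $2^{n-1}-1$ splittings surjects onto $H^2$, with kernel of dimension $\binom n2$. Let $r_{ij}$ be the sum of all splittings that separate $i$ from $j$. Adding \eqref{equ:genus0} to the same relation with $i$ and $j$ exchanged gives the familiar fact that $r_{ij}$ lies in the kernel (compare \cite{PWcoh}). If $c(A)$ denotes the coefficient of $\{(0,A),(0,A^c)\}$ in $\sum_{i<j}c_{ij}r_{ij}$, then
\[
2c_{ij}=c(\{i\})+c(\{j\})-c(\{i,j\}).
\]
So the $r_{ij}$ are independent, and form a basis of the kernel. The kernel is thus the permutation representation on unordered pairs, with characteristic $h_2h_{n-2}$. This proves \eqref{equ:H2}.

At the unstable pairs $(0,0)$, $(0,1)$, $(0,2)$, $(1,0)$, the values of $\chi^\bbS(S_{g,n})$ are $1$, $h_1$, $2h_2$, $1$, so the right-hand side of \eqref{equ:H2} equals $0$, $0$, $0$, $1$. Multiply that right-hand side by $\hbar^g$ and sum over all $g,n\geq0$. Since $\sum_nh_n=(1-\hbar)\hbar y_1$, we obtain
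\[
\hbar\bF_2+\hbar=\frac{\hbar^2}{2}\big(y_1^2+y_2\big)+\hbar^2y_1-\big(1+\hbar+\hbar^2+\hbar p_1+h_2\big)(1-\hbar)\hbar y_1 ,
\]
which rearranges to the stated formula.
\end{proof}

\subsection{The weight two Euler characteristic as an average}
Set $G:=\Exp(\bF_0)$, and define the \emph{average} of $f\in R$ by
\[
\av f:=\frac{e^{-\Delta}(fG)}{e^{-\Delta}(G)}\ \in R .
\]
The denominator is $1$ plus a series of positive order, and so is invertible. The average is $\Q[\hbar^{\pm1}]$-linear and satisfies $\av1=1$. It does not decrease orders, and hence commutes with convergent sums.

\begin{cor}\label{cor:average}
We have $\omega_2=\av{\hbar\bF_2}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:AC}, $\bF_1=0$, so $\Exp(\bF)\equiv(1+t^2\bF_2)G$ modulo $t^3$. The identity $\Exp(F)=e^{-\Delta}\Exp(\bF)$ thus reads
\[
\Exp(F_0)\big(1+tF_1+t^2(F_2+h_2\circ F_1)\big)\equiv e^{-\Delta}(G)\big(1+t^2\av{\bF_2}\big)\pmod{t^3}.
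\]
Comparing coefficients gives in turn $\Exp(F_0)=e^{-\Delta}(G)$, $F_1=0$ and $F_2=\av{\bF_2}$.
\end{proof}

\section{Euler characteristics}\label{sec:euler}

It remains to average the formula of Proposition~\ref{prop:H2}. All the averages we need follow from one identity, and we never have to evaluate the denominator $e^{-\Delta}(G)$.

\subsection{Integration by parts}

\begin{prop}\label{prop:parts}
For all $f\in R$ and $\ell\geq1$,
\[
\av{y_\ell f}=\ell Z_\ell\av f-\sum_{d\mid\ell}\mu(\ell/d)\av{D_df}.
\]
\end{prop}

\begin{proof}
Put $\epsilon_n:=\hbar^{n/2}$ for even $n$, and $\epsilon_n:=0$ for odd $n$. The commutator of $\Delta$ with multiplication by $p_n$ is $[\Delta,p_n]=\hbar^nD_n+\epsilon_n$. This commutes with $\Delta$, so
\begin{equation}\label{equ:commutator}
P_n\,e^{-\Delta}=e^{-\Delta}\big(P_n+\epsilon_n+\hbar^nD_n\big)
\end{equation}
as operators on $R$. On the other hand, \eqref{equ:F0} gives
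\[
\log G=\sum_{k\geq1}\frac1k\Big(y_k-1-\hbar^{-k}\big(1+p_k+\tfrac12p_k^2+\tfrac12p_{2k}\big)\Big).
\]
Differentiating with the help of \eqref{equ:xy}, we find
\[
\hbar^nD_nG=\Big(\hbar^n\sum_{k\mid n}y_k-P_n-\epsilon_n\Big)G .
\]
Now apply \eqref{equ:commutator} to $fG$. The terms $P_n+\epsilon_n$ on the right cancel, and division by $\hbar^ne^{-\Delta}(G)$ leaves
\[
\frac{P_n}{\hbar^n}\av f=\av{D_nf}+\sum_{k\mid n}\av{y_kf}.
\]
The proposition is the M\"obius inversion of this identity.
\end{proof}

\subsection{Computation of moments}

\begin{cor}\label{cor:falling}
For all non-negative integers $a_1,\dots,a_N$,
\[
\av{y_1^{a_1}\cdots y_N^{a_N}}=\prod_{\ell=1}^N\ell^{a_\ell}Z_\ell(Z_\ell-1)\cdots(Z_\ell-a_\ell+1).
\]
\end{cor}

\begin{proof}
Let $f=y_1^{a_1}\cdots y_N^{a_N}$. For $d\leq N$, \eqref{equ:xy} gives $D_df=\sum_{k\mid d}ka_kf$, and so $\sum_{d\mid\ell}\mu(\ell/d)D_df=\ell a_\ell f$ for $\ell\leq N$. Proposition~\ref{prop:parts} becomes $\av{y_\ell f}=\ell(Z_\ell-a_\ell)\av f$. Now induct on $a_1+\dots+a_N$.
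\end{proof}

\begin{lemma}\label{lem:moments}
For all $\ell,m\geq1$, we have $\av{\xi_\ell}=\Psi_\ell$ and $\av{\xi_\ell\xi_m}=\Psi_\ell\Psi_m+\mathbf 1_{\ell=m}\,\psi_1(-Z_\ell)$.
\end{lemma}

\begin{proof}
By Bernoulli's formula for sums of powers, for $j\geq1$ the sum $\sigma_j(a):=\sum_{i=0}^{a-1}i^j$ is a polynomial in $a$, with
\[
\sigma_j(a)\equiv B_j\,a+\tfrac j2B_{j-1}\,a^2\pmod{a^3}.
\]
Let $\xi=a_1\xi_1+\dots+a_N\xi_N$, where the $a_\ell$ are non-negative integers. Since $e^{\xi_\ell}=\hbar^\ell y_\ell$, Corollary~\ref{cor:falling} says that
\[
\av{e^\xi}=\prod_{\ell=1}^N(\ell\hbar^\ell Z_\ell)^{a_\ell}\prod_{i=0}^{a_\ell-1}\Big(1-\frac i{Z_\ell}\Big).
\]
Taking logarithms,
\[
\log\Big(\sum_{r\geq0}\frac{\av{\xi^r}}{r!}\Big)=\sum_{\ell=1}^N\Big(a_\ell\log(\ell\hbar^\ell Z_\ell)-\sum_{j\geq1}\frac{\sigma_j(a_\ell)}{j\,Z_\ell^{\,j}}\Big).
\]
Here $\av{\xi^r}$ has order at least $r$, and $Z_\ell^{-j}$ has order $2\ell j$. Thus, in each degree of $R$, both sides are polynomials in $a_1,\dots,a_N$. They agree at all non-negative integers, so they have the same coefficients. The parts that are linear and quadratic in the $a_\ell$ give
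\[
\av\xi=\sum_{\ell=1}^Na_\ell\Psi_\ell,
\qquad
\av{\xi^2}-\av\xi^2=\sum_{\ell=1}^Na_\ell^2\,\psi_1(-Z_\ell).
\]
As $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Corollary~\ref{cor:average}, $\omega_2$ is the sum of the averages of the four terms in Proposition~\ref{prop:H2}. Corollary~\ref{cor:falling} gives
\[
\av{\hbar y_1}=P_1,\qquad\av{\hbar^2y_1^2}=P_1^2-\hbar P_1,\qquad\av{\hbar^2y_2}=P_2-\hbar P_1 .
\]
So the last three terms contribute $-\hbar+(\hbar^2-1)P_1+\frac12(P_1^2+P_2)$, the second line of the formula in the theorem.

For the first term, apply Proposition~\ref{prop:parts} with $\ell=1$ and $f=Q=\frac12(x_1^2+x_2)$. Since $D_1Q=x_1$, its average is
\begin{equation}\label{equ:bracket}
(\hbar-1)\big(P_1\av Q-\hbar\av{x_1}\big)
=\frac{(\hbar-1)P_1}{2}\bigg[\Big(-\frac\hbar{P_1}+\av{x_1}\Big)^2+\av{x_2}+\big(\av{x_1^2}-\av{x_1}^2\big)-\frac{\hbar^2}{P_1^2}\bigg].
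\end{equation}
Finally, \eqref{equ:xy} and Lemma~\ref{lem:moments} give
\[
\av{x_1}=\sum_{\ell\geq1}\frac{\mu(\ell)}\ell\Psi_\ell,\qquad
\av{x_2}=\sum_{\ell\geq1}\frac{\mu(\ell)}\ell\Psi_{2\ell},\qquad
\av{x_1^2}-\av{x_1}^2=\sum_{\ell\geq1}\Big(\frac{\mu(\ell)}\ell\Big)^2\psi_1(-Z_\ell).
\]
With these values, \eqref{equ:bracket} is the first line of the formula. \qed

\section{Discussion of the terms in the formula}

The proof shows where each part of Theorem~\ref{thm:main} comes from. The generators of $H^2(\bMM_{g,n})$, in all genera together, contribute only to the polynomial in the second line. The first line comes entirely from relations. The summands $h_2$, $\hbar p_1$ and $\hbar^2$ of $Q$ record, respectively, the relations $r_{ij}$ in genus zero, the relations that eliminate the $c_1(\LL_i)$ in genus one, and the relation that eliminates $\kappa_1$ in genus two.

The special functions have a probabilistic reading. By Corollary~\ref{cor:falling}, the series $-y_\ell/\ell$ formally have the joint moments of independent gamma distributed variables with shape parameters $-Z_\ell$. The mean and variance of the logarithm of such a variable are the digamma and trigamma functions of its parameter. Lemma~\ref{lem:moments} is the formal counterpart of this fact.

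Lastly, the series inside the square is a weight zero invariant. For $n=1$, \eqref{equ:commutator} can be written as $e^{-\Delta}p_1=(p_1-\hbar D_1)e^{-\Delta}$. Applying this to $G$, and using $e^{-\Delta}(G)=\Exp(F_0)$, gives
\[
\sum_{\ell\geq1}\frac{\mu(\ell)}\ell\Psi_\ell=\av{x_1}=p_1+\hbar-\frac{\partial}{\partial p_1}\sum_{2g+n\geq3}\chi_0^\bbS(\MM_{g,n})\,\hbar^g .
\]
The last sum is the generating function computed in \cite{CFGP}.

\end{document}
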